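\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Control}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[The Invariant Measure for Isotropic Diffusions]{A Short Construction of the Invariant Measure for Isotropic Diffusions in Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Fehrman's theorem that, in dimensions $d\geq 3$, the environment seen from a small isotropic perturbation of Brownian motion has a unique absolutely continuous invariant measure, which is ergodic and equivalent to the law of the environment. The H\"older estimate of Sznitman and Zeitouni is used as a Doeblin--Fortet inequality, and shows directly that time averages of the annealed laws converge in total variation. As a by-product, the annealed laws themselves converge at an algebraic rate.
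\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the diffusions in random environment on $\mathbb{R}^d$, $d\geq 3$, for which Sznitman and Zeitouni \cite{SZ} proved an invariance principle and Fehrman \cite{F} constructed an invariant measure. An environment is a point $\omega$ of a probability space $(\Omega,\mathcal{F},\mathbb{P})$ carrying a measure-preserving group of translations $\{\tau_x\}_{x\in\mathbb{R}^d}$. It determines a diffusion matrix $A(\cdot,\omega)$ and a drift $b(\cdot,\omega)$, and with them the law $P_{x,\omega}$ of the solution to
\begin{equation}\label{sde}
dX_t=-b(X_t,\omega)\,dt+A(X_t,\omega)^{1/2}\,dW_t,\qquad X_0=x.
\end{equation}
The coefficients are stationary, have a finite range of dependence, are invariant in law under the symmetries of the coordinate axes, and are uniformly close to those of Brownian motion. The precise hypotheses are listed in Section 2.

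The environment seen from the particle, $\tau_{X_t}\omega$, is a Markov process on $\Omega$ with transition kernel
\[
P_t(\omega,E)=P_{0,\omega}\left(\tau_{X_t}\omega\in E\right).
\]
An invariant probability measure $\pi$ for this process is ergodic if $\pi(E)\in\{0,1\}$ for every $E\in\mathcal{F}$ such that, for each $t>0$, $P_t(\cdot,E)=1$ holds $\pi$-almost everywhere on $E$. Our purpose is to give a short proof of the main result of \cite{F}.

\begin{thm}\label{main}
Under the hypotheses \eqref{standing}, there is exactly one probability measure $\pi\ll\mathbb{P}$ on $(\Omega,\mathcal{F})$ such that
\[
\pi(E)=\int_\Omega P_t(\omega,E)\,d\pi\quad\text{for all }t\geq 0\text{ and }E\in\mathcal{F}.
\]
This measure is mutually absolutely continuous with respect to $\mathbb{P}$, and it is ergodic.
\end{thm}

In \cite{F} the last two assertions are stated under the assumption that the translations are ergodic. We omit that assumption because the finite range of dependence makes it superfluous.

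The proof rests on one estimate for the annealed laws $\mu_t(E)=\mathbb{E}\left(P_t(\omega,E)\right)$. On a sequence of length scales $L_{n+1}\approx L_n^{1+a}$, it is shown in \cite{SZ} that the evolution over a time $L_n^2$ is, with high probability, a Gaussian convolution up to an error $L_n^{-\delta}$ in a H\"older norm adapted to the scale $L_n$. Here $\delta$ is much larger than $a$. We first deduce that seven such time steps make any bounded function H\"older continuous at scale $L_n$, up to a negligible remainder. The eighth step is therefore nearly a convolution, and convolution does not change the expectation of a stationary function. In total variation, this reads
\begin{equation}\label{i_key}
\norm{\mu_{t+L_n^2}-\mu_t}\leq CL_n^{-\delta}\quad\text{for all }t\geq 8L_n^2.
\end{equation}
Only $O(L_n^{2a})$ steps separate one time scale from the next, so the averages of $\mu_t$ over $[8L_n^2,9L_n^2]$ form a Cauchy sequence. The limit is absolutely continuous because the convergence is in total variation, and invariant because the averaging intervals grow. The remaining assertions follow from the positivity of the transition density.

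With a few more lines, which play no part in the proof of Theorem \ref{main}, the time averages can be removed.

\begin{thm}\label{rate}
Under the hypotheses \eqref{standing}, there are $C,\zeta>0$ such that $\norm{\mu_t-\pi}\leq Ct^{-\zeta}$ for all $t\geq 1$.
\end{thm}

The argument of \cite{F} starts from the same estimate of \cite{SZ}. It expands a long product of evolution operators in powers of the error and compares the result with solutions of localized Dirichlet problems. Invariance and uniqueness are then derived from an almost sure limit theorem, which requires variance bounds and the Borel--Cantelli lemma. None of these steps is needed here, nor are the tail estimates of \cite{SZ} or the convergence of the approximate diffusivities. The almost sure limit theorem has a separate application to homogenization in \cite{F}, which we do not revisit.

We owe to \cite[Propositions 3.9 and 3.10]{F} the plan of comparing consecutive scales, the cancellation of the convolution in expectation, and the observation that seven factors of $L_n^{-\delta}$ compensate for rough initial data. Iterating an inequality between a strong and a weak norm is the device of Doeblin and Fortet \cite{DF}, familiar also from Lasota and Yorke \cite{LY}, and time averaging is that of Krylov and Bogolyubov \cite{KB}. That existence implies equivalence, uniqueness and ergodicity is a classical principle; see Kozlov \cite{K} and Bolthausen and Sznitman \cite{BS}. Among related works, the discrete model goes back to Bricmont and Kupiainen \cite{BK}, the invariant measure for $b=0$ to Papanicolaou and Varadhan \cite{PV}, and Theorem \ref{main} is applied to a Liouville property in Fehrman \cite{F2}.

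Section 2 contains the hypotheses and the results that we quote. The measure is constructed in Section 3, and the proof of Theorem \ref{main} is completed in Section 4. Theorem \ref{rate} is proved in Section 5.

\section{Preliminaries}

\subsection{Notation}

For a function $g$ on $\mathbb{R}^d$, $\norm{g}_\infty$ is the supremum of $\abs{g}$ and $\Lip(g)$ is its Lipschitz constant. The space of bounded $\beta$-H\"older functions is $C^{0,\beta}(\mathbb{R}^d)$. For a finite signed measure $\lambda$ on $(\Omega,\mathcal{F})$ we write $\lambda(f)=\int f\,d\lambda$ and $\norm{\lambda}=\sup_{\abs{f}\leq1}\abs{\lambda(f)}$; with this total variation norm, such measures form a Banach space. Expectations under $\mathbb{P}$ and $P_{x,\omega}$ are $\mathbb{E}$ and $E_{x,\omega}$. The letter $C$ stands for constants depending only on the fixed parameters of this section, and never on the scale $n$, the time, the environment or the test function.

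\subsection{The Random Environment}

We work with the model of \cite{SZ}, which is also the setting of \cite{F}. Let $d\geq3$. The symmetric matrices $A(x,\omega)$ and the vectors $b(x,\omega)$, $x\in\mathbb{R}^d$, generate $\mathcal{F}$, and
\begin{equation}\label{stationary}
(A,b)(x+y,\omega)=(A,b)(x,\tau_y\omega).
\end{equation}
They are bounded and Lipschitz in $x$, uniformly in $\omega$, and $\nu^{-1}I\leq A\leq\nu I$ for some $\nu>1$. Let $\sigma_U$ be the sigma algebra generated by the coefficients at the points of $U\subset\mathbb{R}^d$. For some $\rho>0$,
\begin{equation}\label{range}
\sigma_U\text{ and }\sigma_V\text{ are independent whenever }\operatorname{dist}(U,V)\geq\rho.
\end{equation}
For each orthogonal map $r$ preserving the coordinate axes,
\begin{equation}\label{isotropy}
\left(A(rx,\omega),b(rx,\omega)\right)_{x\in\mathbb{R}^d}\text{ and }\left(rA(x,\omega)r^t,rb(x,\omega)\right)_{x\in\mathbb{R}^d}\text{ are equal in law.}
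\end{equation}
Lastly, for a constant $\eta_0>0$ to be fixed below,
\begin{equation}\label{small}
\abs{A-I}\leq\eta_0\quad\text{and}\quad\abs{b}\leq\eta_0\quad\text{on }\mathbb{R}^d\times\Omega.
\end{equation}
The conditions $d\geq 3$, \eqref{isotropy} and \eqref{small} enter only through Theorem \ref{SZ}.

Write $R_tg(x)=E_{x,\omega}\left(g(X_t)\right)$ for the semigroup of \eqref{sde}, leaving $\omega$ implicit. By the classical theory of uniformly parabolic equations with bounded Lipschitz coefficients, see Friedman \cite{Fr}, for every $\omega$, $x$ and $t>0$,
\begin{equation}\label{density}
\text{the law of }X_t\text{ under }P_{x,\omega}\text{ has a strictly positive density,}
\end{equation}
and, for bounded measurable $g$,
\begin{equation}\label{gradient}
\Lip(R_1g)\leq C\norm{g}_\infty.
\end{equation}
Since the coefficients in \eqref{sde} are bounded, we also have the crude estimate
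\begin{equation}\label{moment}
E_{x,\omega}\abs{X_t-x}\leq C(1+t).
\end{equation}

For bounded measurable $f$ on $\Omega$, put $P_tf(\omega)=E_{0,\omega}\left(f(\tau_{X_t}\omega)\right)$ and $f_\omega(x)=f(\tau_x\omega)$. The latter is jointly measurable in $(x,\omega)$, because the coefficients are jointly measurable and generate $\mathcal{F}$. By \eqref{stationary} and uniqueness for \eqref{sde}, the law of $x+X$ under $P_{0,\tau_x\omega}$ is $P_{x,\omega}$. Hence
\begin{equation}\label{covariance}
P_tf(\tau_x\omega)=R_tf_\omega(x),
\end{equation}
and in particular $P_t$ is a semigroup. It acts on measures by $(\lambda P_t)(f)=\lambda(P_tf)$, so that
\begin{equation}\label{contraction}
\mu_t=\mathbb{P}P_t,\qquad\mu_{t+s}=\mu_tP_s\qquad\text{and}\qquad\norm{\lambda P_t}\leq\norm{\lambda}.
\end{equation}

\subsection{The H\"older Estimate of \cite{SZ}}

Fix
\[
\beta\in\left(0,\tfrac12\right],\qquad a\in\left(0,\tfrac{\beta}{1000d}\right]\qquad\text{and}\qquad\delta=\tfrac{5}{32}\beta.
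\]
We will use only that $2a<\delta<1$ and $7\delta\geq\beta$. Starting from a multiple $L_0$ of five with $L_0^a\geq5$, define
\begin{equation}\label{scales}
\ell_n=5\lfloor L_n^a/5\rfloor\quad\text{and}\quad L_{n+1}=\ell_nL_n,\quad\text{so that}\quad 5\leq\ell_n\leq L_n^a.
\end{equation}
The H\"older norm at scale $L_n$ is
\[
\abs{g}_n=\norm{g}_\infty+L_n^\beta\sup_{x\neq y}\frac{\abs{g(x)-g(y)}}{\abs{x-y}^\beta}.
\]
Treating the cases $\abs{x-y}\leq r$ and $\abs{x-y}>r$ separately, we see that
\begin{equation}\label{interpolation}
\abs{g}_n\leq(L_n/r)^\beta\left(3\norm{g}_\infty+r\Lip(g)\right)\quad\text{for }0<r\leq L_n.
\end{equation}

Given a deterministic $\alpha_n>0$, let $\gamma_n$ be the centered Gaussian density with covariance $\alpha_nL_n^2I$, and set
\[
\overline{R}_ng=\gamma_n*g,\qquad S_n=R_{L_n^2}-\overline{R}_n\qquad\text{and}\qquad\chi_{n,z}(y)=1\wedge\left(2-\frac{\abs{y-z}}{30\sqrt{d}L_n}\right)_+.
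\]
The following is a property which an environment may have at a scale $n\geq0$ and a point $z\in L_n\mathbb{Z}^d$.

\begin{con}\label{control}
Every $g\in C^{0,\beta}(\mathbb{R}^d)$ satisfies $\abs{\chi_{n,z}S_ng}_n\leq L_n^{-\delta}\abs{g}_n$.
\end{con}

The next theorem is the only result on random media that we quote. It is part of the conclusion of the multiscale induction in \cite{SZ}, and part of what \cite[Section 2.3]{F} takes from that paper as its starting point.

\begin{thm}[Sznitman and Zeitouni]\label{SZ}
There are $L_0$ and $\eta_0>0$ such that, for an environment as in Section 2.2, one can find deterministic constants $\alpha_n\in[\frac{1}{2\nu},2\nu]$ with
\[
\mathbb{P}\left(\text{Control \ref{control} fails at }(n,z)\right)\leq L_n^{-100d}\quad\text{for all }n\geq0\text{ and }z\in L_n\mathbb{Z}^d.
\]
\end{thm}

Our standing hypotheses are that
\begin{equation}\label{standing}
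\text{the environment is as in Section 2.2, with }L_0,\ \eta_0\text{ and }\alpha_n\text{ as in Theorem \ref{SZ}.}
\end{equation}

\section{The Construction of the Invariant Measure}

Control \ref{control} fails so rarely that we can require it throughout a region of size $L_n^3$. This is much farther than the distance $O(L_n^2)$ which \eqref{moment} allows the particle to travel in time $L_n^2$, so no finer localization is needed. Let $\mathcal{G}_n$ be the event that Control \ref{control} holds at $(n,z)$ for every $z\in L_n\mathbb{Z}^d\cap[-L_n^3,L_n^3]^d$. By Theorem \ref{SZ},
\begin{equation}\label{good}
\mathbb{P}(\Omega\setminus\mathcal{G}_n)\leq(3L_n^2)^dL_n^{-100d}\leq CL_n^{-1}.
\end{equation}
Define a cutoff and a weight by
\[
\phi_n(x)=\left(1-L_n^{-3}\abs{x}\right)_+\quad\text{and}\quad w_n(x)=L_n^{-1}+L_n^{-3}\abs{x}.
\]
From \eqref{moment} and $\alpha_n\leq2\nu$ we obtain
\begin{equation}\label{weight}
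1-\phi_n\leq w_n,\qquad\overline{R}_nw_n\leq Cw_n\qquad\text{and}\qquad R_sw_n\leq Cw_n\quad\text{for }0\leq s\leq L_n^2.
\end{equation}

We begin with the Doeblin--Fortet inequality: one time step contracts the H\"older norm, up to a multiple of the supremum norm.

\begin{prop}\label{DF}
Under \eqref{standing}, for all $n\geq0$, $\omega\in\mathcal{G}_n$ and $g\in C^{0,\beta}(\mathbb{R}^d)$,
\[
\abs{\phi_nR_{L_n^2}g}_n\leq C\norm{g}_\infty+3L_n^{-\delta}\abs{g}_n.
\]
\end{prop}

\begin{proof}
We estimate the two terms of $\phi_nR_{L_n^2}g=\phi_n\overline{R}_ng+\phi_nS_ng$. Since $\alpha_n\geq\frac{1}{2\nu}$, we have $\int\abs{D\gamma_n}\leq CL_n^{-1}$, and so $\Lip(\phi_n\overline{R}_ng)\leq CL_n^{-1}\norm{g}_\infty$. Thus \eqref{interpolation} with $r=L_n$ gives $\abs{\phi_n\overline{R}_ng}_n\leq C\norm{g}_\infty$.

Now put $v=S_ng$ and $\epsilon=L_n^{-\delta}\abs{g}_n$. Suppose that $\phi_n(x)\neq0$ and $\abs{x-y}\leq L_n$. One of the points $z$ in the definition of $\mathcal{G}_n$ lies within $\sqrt{d}L_n$ of $x$, and then $\chi_{n,z}(x)=\chi_{n,z}(y)=1$. Control \ref{control} yields $\abs{v(x)}\leq\epsilon$ and $\abs{v(x)-v(y)}\leq\epsilon(\abs{x-y}/L_n)^\beta$. Consequently $\norm{\phi_nv}_\infty\leq\epsilon$, and
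\[
\abs{(\phi_nv)(x)-(\phi_nv)(y)}\leq\abs{\phi_n(x)-\phi_n(y)}\abs{v(x)}+\abs{v(x)-v(y)}\leq2\epsilon\left(\abs{x-y}/L_n\right)^\beta.
\]
The resulting bound on the increment of $\phi_nv$ is trivial if $\phi_n$ vanishes at both points, and follows from $\norm{\phi_nv}_\infty\leq\epsilon$ if $\abs{x-y}>L_n$. Hence $\abs{\phi_nv}_n\leq3\epsilon$.
\end{proof}

Seven iterations suffice to regularize bounded data. Set $t_n=7L_n^2+1$.

\begin{prop}\label{regular}
Under \eqref{standing}, let $n\geq0$ and $\omega\in\mathcal{G}_n$, and let $g$ be measurable with $\norm{g}_\infty\leq1$. There is a function $h$ such that
\[
\abs{h}_n\leq C\quad\text{and}\quad\abs{R_{t_n}g-h}\leq Cw_n\ \text{ on }\mathbb{R}^d.
\]
\end{prop}

\begin{proof}
Let $u_0=h_0=R_1g$, and define
\[
u_{k+1}=R_{L_n^2}u_k\quad\text{and}\quad h_{k+1}=\phi_nR_{L_n^2}h_k.
\]
All these functions are bounded by one, and $u_7=R_{t_n}g$. By \eqref{gradient} and \eqref{interpolation} with $r=1$, we have $\abs{h_0}_n\leq CL_n^\beta$. By Proposition \ref{DF}, $\abs{h_{k+1}}_n\leq C+3L_n^{-\delta}\abs{h_k}_n$. As $7\delta\geq\beta$,
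\[
\abs{h_7}_n\leq C\left(1+L_n^{\beta-7\delta}\right)\leq C.
\]
Moreover,
\[
\abs{u_{k+1}-h_{k+1}}=\abs{(1-\phi_n)u_{k+1}+\phi_nR_{L_n^2}(u_k-h_k)}\leq w_n+R_{L_n^2}\abs{u_k-h_k}.
\]
Applying this seven times and using \eqref{weight} gives $\abs{u_7-h_7}\leq Cw_n$. Take $h=h_7$.
\end{proof}

We can now prove \eqref{i_key}.

\begin{prop}\label{key}
Under \eqref{standing}, for all $n\geq0$ and $t\geq t_n$,
\[
\norm{\mu_{t+L_n^2}-\mu_t}\leq CL_n^{-\delta}.
\]
\end{prop}

\begin{proof}
By \eqref{contraction} it is enough to treat $t=t_n$. Let $f$ be measurable on $\Omega$ with $\abs{f}\leq1$, and put $u=R_{t_n}f_\omega$. By \eqref{covariance},
\[
S_nu(0)=P_{t_n+L_n^2}f(\omega)-\int_{\mathbb{R}^d}\gamma_n(y)P_{t_n}f(\tau_y\omega)\,dy.
\]
Since $\gamma_n$ is deterministic and the translations preserve $\mathbb{P}$,
\begin{equation}\label{identity}
\mathbb{E}\left(S_nu(0)\right)=\mu_{t_n+L_n^2}(f)-\mu_{t_n}(f).
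\end{equation}
For $\omega\in\mathcal{G}_n$, take $h$ from Proposition \ref{regular} with $g=f_\omega$. Control \ref{control} at $z=0$ and \eqref{weight} give
\[
\abs{S_nu(0)}\leq\abs{S_nh(0)}+C\left(R_{L_n^2}w_n(0)+\overline{R}_nw_n(0)\right)\leq CL_n^{-\delta}+CL_n^{-1}.
\]
For all other $\omega$ we have $\abs{S_nu(0)}\leq2$. By \eqref{good}, the absolute value of \eqref{identity} is therefore at most $CL_n^{-\delta}$, uniformly in $f$.
\end{proof}

Thus $L_n^2$ is an approximate period of $t\mapsto\mu_t$. We average over one period and define the probability measures
\[
\pi_n=\frac{1}{L_n^2}\int_{8L_n^2}^{9L_n^2}\mu_t\,dt.
\]

\begin{prop}\label{limit}
Under \eqref{standing}, there is a probability measure $\pi\ll\mathbb{P}$ such that, for all $n\geq0$,
\[
\norm{\pi_n-\pi}\leq CL_n^{2a-\delta}.
\]
\end{prop}

\begin{proof}
Proposition \ref{key} gives $\norm{\pi_nP_{L_n^2}-\pi_n}\leq CL_n^{-\delta}$. By \eqref{contraction} and the triangle inequality,
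\[
\norm{\pi_nP_{kL_n^2}-\pi_n}\leq CkL_n^{-\delta}\quad\text{for every integer }k\geq0.
\]
Cutting $[8L_{n+1}^2,9L_{n+1}^2]$ into $\ell_n^2$ intervals of length $L_n^2$, we find that
\[
\pi_{n+1}=\frac{1}{\ell_n^2}\sum_{j=8\ell_n^2}^{9\ell_n^2-1}\pi_nP_{(j-8)L_n^2},\quad\text{and so}\quad\norm{\pi_{n+1}-\pi_n}\leq C\ell_n^2L_n^{-\delta}\leq CL_n^{2a-\delta}.
\]
Since $2a<\delta$ and $L_{n+1}\geq5L_n$, the $\pi_n$ converge in total variation, at the stated rate, to a probability measure $\pi$.

If $\mathbb{P}(E)=0$, then Fubini's theorem shows that, for almost every $\omega$, the set $\{y:\tau_y\omega\in E\}$ is Lebesgue null. By \eqref{density}, $\mu_t(E)=0$ for all $t>0$. Hence $\pi_n(E)=0$ for all $n$, and $\pi(E)=0$.
\end{proof}

\section{The Proof of Invariance, Uniqueness and Ergodicity}

Invariance is a consequence of the averaging.

\begin{prop}\label{invariant}
Under \eqref{standing}, $\pi P_s=\pi$ for every $s\geq0$.
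\end{prop}

\begin{proof}
The measure $\pi_nP_s$ is the average of $\mu_t$ over $[8L_n^2+s,9L_n^2+s]$, so $\norm{\pi_nP_s-\pi_n}\leq2sL_n^{-2}$. By \eqref{contraction},
\[
\norm{\pi P_s-\pi}\leq2\norm{\pi-\pi_n}+2sL_n^{-2},
\]
and the right side tends to zero as $n\to\infty$.
\end{proof}

The rest of the argument is classical, and we include it for completeness. It depends on the triviality of the sets which the process cannot leave.

\begin{prop}\label{trivial}
Under \eqref{standing}, let $t>0$ and $E\in\mathcal{F}$. If $P_t(\omega,E)=1$ for $\mathbb{P}$-almost every $\omega\in E$, then $\mathbb{P}(E)\in\{0,1\}$.
\end{prop}

\begin{proof}
By \eqref{density} and Fubini's theorem,
\begin{equation}\label{closed}
\mathbb{P}\left(\omega\in E,\ \tau_y\omega\notin E\right)=0
\end{equation}
for almost every $y\in\mathbb{R}^d$. The sigma algebras $\sigma_U$ with $U$ bounded form, together, an algebra generating $\mathcal{F}$. So, given $\epsilon>0$, there are a bounded $U$ and $F\in\sigma_U$ with $\mathbb{P}(E\triangle F)\leq\epsilon$. Choose $y$ satisfying \eqref{closed} and $\operatorname{dist}(U,U+y)\geq\rho$. The event $\{\tau_y\omega\notin F\}$ belongs to $\sigma_{U+y}$ by \eqref{stationary}, and \eqref{range} gives
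\[
\mathbb{P}(F)\left(1-\mathbb{P}(F)\right)=\mathbb{P}\left(\omega\in F,\ \tau_y\omega\notin F\right)\leq2\epsilon.
\]
Letting $\epsilon\to0$, we obtain $\mathbb{P}(E)(1-\mathbb{P}(E))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence follows from Propositions \ref{limit} and \ref{invariant}.

We claim that every nonzero finite positive measure $\lambda\ll\mathbb{P}$ with $\lambda P_1=\lambda$ is equivalent to $\mathbb{P}$. Let $E=\{d\lambda/d\mathbb{P}>0\}$. Then
\[
\int_\Omega P_1(\omega,\Omega\setminus E)\,d\lambda=\lambda(\Omega\setminus E)=0,
\]
so $P_1(\omega,E)=1$ for $\mathbb{P}$-almost every $\omega\in E$. As $\mathbb{P}(E)>0$, Proposition \ref{trivial} gives $\mathbb{P}(E)=1$, which is the claim.

In particular, $\pi$ is equivalent to $\mathbb{P}$. Proposition \ref{trivial} therefore remains true with $\pi$ in place of $\mathbb{P}$, and $\pi$ is ergodic.

Finally, let $\pi'\ll\mathbb{P}$ be another invariant probability measure, and let $\pi-\pi'=\lambda^+-\lambda^-$ be the Jordan decomposition. Since $\pi-\pi'=(\pi-\pi')P_1\leq\lambda^+P_1$, the minimality of $\lambda^+$ gives $\lambda^+\leq\lambda^+P_1$. The two sides have the same mass, so $\lambda^+P_1=\lambda^+$, and then $\lambda^-P_1=\lambda^-$ as well. If $\pi\neq\pi'$, then $\lambda^+$ and $\lambda^-$ have the same positive mass, and by the claim both are equivalent to $\mathbb{P}$. This is impossible, since they are mutually singular.
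\end{proof}

\section{A Rate of Convergence in Total Variation}

Proposition \ref{regular} also shows that $\mu_t$ hardly changes over times much shorter than $L_n$. This allows us to compare it with an average taken at a smaller scale.

\begin{proof}[Proof of Theorem \ref{rate}]
Let $0\leq s\leq L_n^2$ and $\omega\in\mathcal{G}_n$, and let $f$, $u$ and $h$ be as in the proof of Proposition \ref{key}. By \eqref{weight}, \eqref{moment} and Jensen's inequality,
\[
\abs{R_su(0)-u(0)}\leq E_{0,\omega}\abs{h(X_s)-h(0)}+CL_n^{-1}\leq C\left(\frac{1+s}{L_n}\right)^\beta.
\]
Taking expectations and using \eqref{good} and \eqref{contraction}, we obtain
\begin{equation}\label{slow}
\norm{\mu_{t+s}-\mu_t}\leq C\left(\frac{1+s}{L_n}\right)^\beta\quad\text{for }t\geq t_n\text{ and }0\leq s\leq L_n^2.
\end{equation}

We may assume that $t$ is large. Let $n$ be maximal with $8L_n^2\leq t$, and let $m$ be maximal with $L_m^4\leq L_n$. The measure $\pi_mP_t$ is an average of measures $\mu_{t+s}$ with $0\leq s\leq9L_m^2\leq L_n^2$. Hence \eqref{slow} and Propositions \ref{limit} and \ref{invariant} give
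\[
\norm{\mu_t-\pi}\leq\norm{\mu_t-\pi_mP_t}+\norm{(\pi_m-\pi)P_t}\leq CL_m^{-2\beta}+CL_m^{2a-\delta}\leq CL_m^{2a-\delta}.
\]
Since $L_{k+1}\leq L_k^2$ by \eqref{scales}, maximality yields $t<8L_n^4$ and $L_n<L_m^8$. Thus $t<8L_m^{32}$, and the theorem holds with $\zeta=(\delta-2a)/32$.
\end{proof}

\end{document}
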